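\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention*}{Convention}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\cidim}{\mathrm{CI}\text{-}\!\dim}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
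\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\wti}{\widetilde}
\newcommand{\from}{\leftarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\vf}{\varphi}
\newcommand{\power}[2]{#1[\![#2]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title{Quasi-deformations: Algebraization and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete intersection dimension is defined through quasi-deformations $R\to R'\from Q$, in which the flat map $R\to R'$ is subject to no finiteness condition. We prove three results for a class of rings that contains all algebras essentially of finite type over a field or over $\bbz$, and all complete local rings with perfect residue field. First, after completion, every quasi-deformation is obtained by base change from one that is essentially of finite type. Second, the locus where a module has finite CI-dimension is open and is accounted for by a single global quasi-deformation; over a henselian ring, $R'$ can be taken free of finite rank. Third, the CI-dimension of a local homomorphism out of such a ring is the same for all Cohen factorizations, however inseparable the residue field extension may be. For these rings, this answers a question of Sather-Wagstaff.
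\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{convention*}
Rings are assumed to be commutative and noetherian. The notation $(R,\m,k)$ indicates a local ring with maximal ideal $\m$ and residue field $k$, and $\comp R$ is its $\m$-adic completion.
\end{convention*}

Avramov, Gasharov, and Peeva~\cite{agp} say that a finitely generated module $M$ over a local ring $R$ has finite CI-dimension if there are a flat local homomorphism $R\to R'$ and a presentation $R'=Q/(\f)$, with $\f$ a regular sequence in a local ring $Q$, such that $\pd_Q(R'\otimes_RM)$ is finite. (Terminology is reviewed in Section~\ref{sec:back}.) The freedom to choose $R'$ is what makes this invariant localize. It also makes the invariant hard to handle, because nothing bounds the size of $R'$. Two such extensions need not lie under a common noetherian one, and an extension of $R_\fp$ says nothing about the primes near $\fp$.

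Sather-Wagstaff~\cite[Theorem F]{sw:foxby} proved that the closed fiber of $R\to R'$ can be taken artinian and Gorenstein, but this leaves the residue field of $R'$ uncontrolled. Other authors have imposed separability hypotheses~\cite{nsw}, restricted the class of flat maps~\cite{majadas}, or dealt with large residue fields by methods suited to a particular problem~\cite{tavanfar}.

In Section~\ref{sec:alg} we show that extensions essentially of finite type suffice. We work with the \emph{admissible} rings of Definition~\ref{defn:adm}. They include every ring that is essentially of finite type over a field, over $\bbz$, or over a complete local ring whose residue field $k$ has \emph{finite $p$-degree}. The last condition means that $k$ has characteristic $0$, or that it has characteristic $p>0$ and $[k:k^p]<\infty$. The following theorem is proved in~\ref{proofA}.

\begin{intthm}\label{thmA}
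Let $R$ be an admissible local ring, and let $R\to R_1\from Q$ be a quasi-deformation such that $Q$ is complete. Then there is a commutative diagram of local ring homomorphisms
\begin{equation}\label{eqA}\tag{A.1}
\begin{split}
\xymatrix{
R\ar[r]\ar@{=}[d]&R'\ar[d]&Q'\ar[l]\ar[d]\\
R\ar[r]&R_1&Q\ar[l]}
\end{split}
\end{equation}
with the following properties:
\begin{enumerate}[\rm(a)]
\item The top row is a quasi-deformation, $R'$ is essentially of finite type over $R$, and the right-hand square is a pushout.
\item One has $\pd_{Q'}(R'\otimes_RX)=\pd_Q(R_1\otimes_RX)$ for every homologically finite $R$-complex $X$.
\end{enumerate}
\end{intthm}

The proof combines Cohen factorizations~\cite{afh} with theorems of Andr\'e~\cite{andre} and Popescu~\cite{popescu}. The idea of transporting a finite free resolution to an algebra of finite type goes back to Peskine and Szpiro~\cite{ps}. Here the flatness of $R\to R_1$ and the deformation $Q$ have to be transported together.

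A quasi-deformation of finite type can be spread out and sliced. This is done in Section~\ref{sec:open}, and it leads to the next result; see~\ref{proofB}. A consequence, Corollary~\ref{cor:modp}, is that finite CI-dimension in characteristic $0$ survives reduction to almost all positive characteristics.

\begin{intthm}\label{thmB}
Let $R$ be an admissible ring, not necessarily local, and let $X$ be a homologically finite $R$-complex. Set
$$U=\{\fp\in\spec(R)\mid \cidim_{R_\fp}(X_\fp)<\infty\}.$$
\begin{enumerate}[\rm(a)]
\item\label{thmB1} The set $U$ is open in $\spec(R)$.
\item\label{thmB2} If $U\neq\emptyset$, then there are a flat quasi-finite homomorphism $R\to R'$ and a surjection $Q\to R'$ with kernel generated by a $Q$-regular sequence, such that $R'\otimes_RX$ is perfect over $Q$ and $U$ is the image of $\spec(R')$.
\item\label{thmB3} If $R$ is local and henselian and $\cidim_R(X)<\infty$, then there is a quasi-deformation $R\to R'\from Q$ such that $R'$ is a free $R$-module of finite rank and $\pd_Q(R'\otimes_RX)<\infty$.
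\end{enumerate}
\end{intthm}

Global consequences of finite CI-dimension were recently obtained by Dey, Ferraro, and Gheibi~\cite{dfg}. Their method, reduction of complexity by iterated mapping cones, produces perfect complexes over $R$ and does not construct quasi-deformations.

Section~\ref{sec:hom} concerns the CI-dimension $\cidim_\vf(X)$ of a complex over a local homomorphism $\vf$, which is defined as an infimum over all Cohen factorizations. Sather-Wagstaff asked in~\cite[Questions 2.15]{sw:foxby} whether finiteness depends on the factorization, and the question reappears at the end of Section~2 of the paper of Nasseh and Sather-Wagstaff~\cite{nsw}. Inseparable residue field extensions cause the difficulty, as Example~\ref{ex:amalgam} shows. The next theorem is proved in~\ref{proofC}.

\begin{intthm}\label{thmC}
Let $\vf\colon R\to S$ be a local ring homomorphism, and let $X$ be a homologically finite $S$-complex. Assume that $R$ is admissible, or that its residue field has finite $p$-degree.
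\begin{enumerate}[\rm(a)]
\item\label{thmC1} For every Cohen factorization $R\xra{\dot\vf}R'\to\comp S$ of the semicompletion of $\vf$, one has
$$\cidim_\vf(X)=\cidim_{R'}(\comp S\otimes_SX)-\edim(\dot\vf).$$
\item\label{thmC2} Given a commutative square of local ring homomorphisms
$$\xymatrix{R\ar[r]^{\vf}\ar[d]_{\alpha}&S\ar[d]^{\beta}\\ \wti R\ar[r]^{\wti\vf}&\wti S}$$
in which $\alpha$ and $\beta$ are flat and the closed fiber of $\alpha$ is a complete intersection, one has $\cidim_\vf(X)<\infty$ if and only if $\cidim_{\wti\vf}(\wti S\otimes_SX)<\infty$.
\item\label{thmC3} If $R$ is admissible and $\cidim_\vf(X)<\infty$, then $\cidim_{\vf_\fq}(X_\fq)<\infty$ for each $\fq\in\spec(S)$, where $\vf_\fq\colon R_{\vf^{-1}(\fq)}\to S_\fq$ is the induced map.
\end{enumerate}
\end{intthm}

For these rings $R$, part~\eqref{thmC2} and Corollary~\ref{cor:ascent} remove the separability hypotheses from the finiteness statements on CI-dimension in~\cite[Propositions 4.7 and 4.8]{nsw}; see~\cite{sws} for related ascent results. In Example~\ref{ex:comp} we use part~\eqref{thmC1} to show that a composition of two homomorphisms of finite CI-dimension can have infinite CI-dimension. We do not settle Sather-Wagstaff's question for every local ring; the remaining case is described in Remark~\ref{disc:limits}.

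\section{Background}\label{sec:back}

Here we fix notation and state the published results on which the proofs rest.

\subsection*{Factorizations}

\begin{defn}
Let $\vf\colon(R,\m,k)\to(S,\n,l)$ be a local ring homomorphism.
\begin{enumerate}[(a)]
\item The \emph{closed fiber} of $\vf$ is $S/\m S$, and $\edim(\vf)$ denotes its embedding dimension. The \emph{semicompletion} of $\vf$ is the induced map $R\to\comp S$.
\item A \emph{Cohen factorization} of $\vf$ expresses it as a composition of local homomorphisms $R\xra{\dot\vf}R'\to S$, where $\dot\vf$ is flat with regular closed fiber, $R'$ is complete, and $R'\to S$ is surjective.
\end{enumerate}
\end{defn}

\begin{fact}\label{fact:flat}
Let $\vf\colon(R,\m,k)\to(S,\n,l)$ be a local ring homomorphism.
\begin{enumerate}[(a)]
\item\label{flat0} If $S$ is complete, then $\vf$ admits a Cohen factorization~\cite[(1.1)]{afh}.
\item\label{flat1} Assume that $\vf$ is flat. If $R$ and $S/\m S$ are both regular, or both complete intersections, then so is $S$; see~\cite[Theorem 23.7]{mat} and~\cite{avr}.
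\item\label{flat2} Assume that $\vf$ is flat. A sequence $\y$ in $\n$ that is regular on $S/\m S$ is regular on $S$, and $S/(\y)$ is then flat over $R$; see~\cite[Corollary to Theorem 22.5]{mat}.
\end{enumerate}
\end{fact}

Formal smoothness of a local homomorphism always refers to the topologies defined by the maximal ideals. We write $\Omega_A$ for the module of differentials of $A$ over $\bbz$.

\begin{fact}\label{fact:fs}
Let $(P,\m,k)$ be a local ring. The numbers in parentheses refer to~\cite[Chapter $0_{\mathrm{IV}}$]{ega}.
\begin{enumerate}[(a)]
\item\label{fs1} A local homomorphism $P\to T$ is formally smooth if and only if it is flat and $T/\m T$ is formally smooth over $k$ (19.7.1).
\item\label{fs2} A regular local $k$-algebra $F$ with residue field $l$ is formally smooth over $k$ if $k$ has characteristic $0$, or if $l\otimes_k\Omega_k\to l\otimes_F\Omega_F$ is injective (19.6.4, 22.5.8).
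\item\label{fs3} Every complete local $k$-algebra that is formally smooth over $k$ is the closed fiber of a flat local homomorphism $P\to T$ with $T$ complete (19.7.2).
\item\label{fs4} Let $P\to T$ and $P\to Q$ be local homomorphisms, with the first formally smooth and with $Q$ complete. For each proper ideal $J$ of $Q$, every local $P$-algebra homomorphism $T\to Q/J$ lifts to one $T\to Q$ (19.3.11).
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:AP}
Let $P\to T$ be a formally smooth local homomorphism with $P$ excellent. By Andr\'e's theorem~\cite{andre}, all its fibers are geometrically regular. By Popescu's theorem~\cite{popescu,swan}, the ring $T$ is therefore a filtered colimit of smooth $P$-algebras. Localize each of these at the contraction of the maximal ideal of $T$. This expresses $T$ as a filtered colimit, along local homomorphisms, of local $P$-algebras $T_\lambda$ that are flat and essentially of finite type, with regular closed fibers.
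\end{fact}

\subsection*{Homological Notions}

\begin{defn}
An $R$-complex $X$ is \emph{homologically finite} if the $R$-module $\bigoplus_i\HH_i(X)$ is finitely generated. It is \emph{perfect} if it is isomorphic in the derived category to a bounded complex of finitely generated projective modules. We write $\pd_R(X)$ and $\fd_R(X)$ for its projective and flat dimensions. These equal $-\infty$ when $\HH(X)=0$, and ``finite'' means ``less than $\infty$''.
\end{defn}

\begin{fact}\label{fact:fd}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism, and let $Y$ be a homologically finite $S$-complex.
\begin{enumerate}[(a)]
\item\label{fd1} If $S\to\wti S$ is flat and local, then $\fd_R(\wti S\otimes_SY)=\fd_R(Y)$, by faithful flatness.
\item\label{fd2} If $R\to R'\to S$ is a Cohen factorization, then $\fd_R(Y)$ is finite if and only if $\pd_{R'}(Y)$ is finite; compare~\cite[Section 3]{afh}. One implication holds because $R'$ is flat over $R$. For the other, the ring $F=R'/\m R'$ is regular and $l\lotimes_{R'}Y\simeq l\lotimes_F(k\lotimes_RY)$.
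\end{enumerate}
\end{fact}

The following notions come from~\cite{agp} for modules, and from~\cite{sw:complexes,sw:foxby} for complexes and homomorphisms.

\begin{defn}
A \emph{quasi-deformation} of a local ring $R$ is a diagram of local homomorphisms $R\to R'\from Q$ in which the first map is flat and the second is surjective with kernel generated by a $Q$-regular sequence. We say that it is \emph{essentially of finite type} if $R\to R'$ is so. For a homologically finite $R$-complex $X$, set
$$\cidim_R(X)=\inf\{\pd_Q(R'\otimes_RX)-\pd_Q(R')\},$$
where the infimum is taken over all quasi-deformations of $R$.

For a local homomorphism $\vf\colon R\to S$ and a homologically finite $S$-complex $X$, set
$$\cidim_\vf(X)=\inf\{\cidim_{R'}(\comp S\otimes_SX)-\edim(\dot\vf)\},$$
where the infimum is taken over all Cohen factorizations $R\xra{\dot\vf}R'\to\comp S$ of the semicompletion of $\vf$. Finally, set $\cidim(\vf)=\cidim_\vf(S)$.
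\end{defn}

\begin{fact}\label{fact:ci}
Let $X$ be a homologically finite complex over a local ring $R$. The following properties can be found in~\cite[Section 1]{agp} and~\cite[Section 3]{sw:complexes}.
\begin{enumerate}[(a)]
\item\label{ci1} If $\cidim_R(X)$ is finite, then it equals $\depth(R)-\depth_R(X)$.
\item\label{ci2} If $R\to\wti R$ is flat and local and $\cidim_{\wti R}(\wti R\otimes_RX)$ is finite, then $\cidim_R(X)$ is finite.
\item\label{ci3} Completing $R'$ and $Q$ in a quasi-deformation gives a quasi-deformation of $R$, and of $\comp R$, and does not change $\pd_Q(R'\otimes_RX)$. Hence one has $\cidim_R(X)=\cidim_{\comp R}(\comp R\otimes_RX)$.
\end{enumerate}
\end{fact}

\subsection*{Admissible Rings}

\begin{defn}\label{defn:adm}
A \emph{presentation} of a ring $R$ is a surjection $P\to R$ such that $P$ is excellent, regular, and flat over $\bbz$, and such that $P/pP$ is regular or zero for each prime number $p$. The ring $R$ is \emph{admissible} if one of the following holds:
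\begin{enumerate}[(1)]
\item\label{adm1} $R$ has a presentation, and the residue field of each prime ideal of $R$ has finite $p$-degree;
\item\label{adm2} $R$ is essentially of finite type over a field $K$ of positive characteristic.
\end{enumerate}
In case~\eqref{adm2}, let $C$ be a Cohen ring of $K$, that is, a complete discrete valuation ring of characteristic $0$ with $C/pC=K$. Then $R$ has a presentation in which $P$ is a localization of a polynomial ring over $C$, and we always use one of this form.
\end{defn}

\begin{disc}\label{disc:adm}
An algebra essentially of finite type over an admissible ring is admissible. The ring $\bbz$ and all fields are admissible, as is every homomorphic image of an excellent regular $\mathbb Q$-algebra.

A complete local ring $R$ whose residue field $k$ has finite $p$-degree is also admissible. Indeed, Cohen's structure theorem supplies a presentation. When $k$ has characteristic $p>0$, the Frobenius endomorphism of $R/pR$ is module-finite, so all residue fields of $R$ have finite $p$-degree.
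\end{disc}

\section{Algebraization of Quasi-deformations}\label{sec:alg}

This section is devoted to Theorem~\ref{thmA}. Our first lemma lets us descend exactness along maps that need not be flat.

\begin{lem}\label{lem:rigid}
Let $A\to B$ be a local homomorphism between regular local rings, and let $L$ be a complex of finitely generated free $A$-modules. If $\HH_i(B\otimes_AL)=0$ for some $i$, then $\HH_i(L)=0$.
\end{lem}

\begin{proof}
We may replace $B$ by $\comp B$ and choose a Cohen factorization $A\to A'\to B$. The ring $A'$ is regular by Fact~\ref{fact:flat}\eqref{flat1}. Since $B$ is regular, the kernel of $A'\to B$ is generated by an $A'$-regular sequence.

If $y$ is a non-zerodivisor in the maximal ideal of a local ring and $L'$ is a complex of finitely generated free modules over that ring, then $\HH_i(L')/y\HH_i(L')$ embeds in $\HH_i(L'/yL')$. Induction on the length of the sequence and Nakayama's lemma thus give $\HH_i(A'\otimes_AL)=0$. As $A'$ is faithfully flat over $A$, we have $\HH_i(L)=0$.
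\end{proof}

The next observation is used in all three main proofs.

\begin{lem}\label{lem:pull}
Let $Q'\to Q$ be a local homomorphism, and let $\f'$ be a $Q'$-regular sequence whose image $\f$ is $Q$-regular. Set $R'=Q'/(\f')$ and $R_1=Q/(\f)$. Then each homologically finite $R'$-complex $Y$ satisfies
$$\pd_{Q'}(Y)=\pd_Q(R_1\lotimes_{R'}Y).$$
\end{lem}

\begin{proof}
The Koszul complex on $\f'$ shows that $Q\lotimes_{Q'}R'\simeq R_1$. Hence the natural morphism $Q\lotimes_{Q'}Y\to R_1\lotimes_{R'}Y$ is an isomorphism in the derived category of $Q$. If $G$ is a minimal $Q'$-free resolution of $Y$, then $Q\otimes_{Q'}G$ is minimal because $Q'\to Q$ is local. It is therefore a minimal $Q$-free resolution of $R_1\lotimes_{R'}Y$, with the same ranks as $G$.
\end{proof}

Fact~\ref{fact:AP} does not apply to an arbitrary Cohen factorization, whose closed fiber can be regular without being geometrically regular. Under a mild hypothesis this can be repaired by using a larger factorization. The construction of the fiber is of the kind studied in~\cite[$0_{\mathrm{IV}}$, \S22]{ega}.

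\begin{lem}\label{lem:smoothfac}
Let $(P,\m,k)\to(Q,\n,l)$ be a local homomorphism such that $Q$ is complete and $k$ has finite $p$-degree. Then it has a Cohen factorization $P\to T\to Q$ in which $P\to T$ is formally smooth.
\end{lem}

\begin{proof}
If $k$ has characteristic $0$, then every Cohen factorization has this property, by Fact~\ref{fact:fs}\eqref{fs1}--\eqref{fs2}. So assume that $k$ has characteristic $p>0$. Then $\Omega_k$ has a finite basis $db_1,\dots,db_n$. Let $\partial_1,\dots,\partial_n\colon k\to k$ be the dual derivations, and set $F=\power{l}{z_1,\dots,z_n}$. The formula
$$a\mapsto a+\textstyle\sum_i\partial_i(a)z_i$$
defines a ring homomorphism $k\to F/(z_1,\dots,z_n)^2$. Since $k$ is separable over $\bbf_p$, it is $0$-smooth over $\bbf_p$ by~\cite[Theorem 26.9]{mat}, so this map lifts to a ring homomorphism $\iota\colon k\to F$. We regard $F$ as a $k$-algebra through $\iota$. The induced map on residue fields is the given inclusion $k\to l$.

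Taking the coefficient of $z_j$ is a derivation $F\to l$. It sends $\iota(b_i)$ to $1$ if $i=j$ and to $0$ otherwise. Thus $l\otimes_k\Omega_k\to l\otimes_F\Omega_F$ is injective, and $F$ is formally smooth over $k$ by Fact~\ref{fact:fs}\eqref{fs2}. The same argument applies to a power series ring over $F$.

By Fact~\ref{fact:fs}\eqref{fs1} and~\eqref{fs3}, there is a formally smooth local homomorphism $P\to T_0$ with closed fiber $F$ and with $T_0$ complete. By Fact~\ref{fact:fs}\eqref{fs4}, the map $T_0\to l=Q/\n$ lifts to a local $P$-algebra homomorphism $T_0\to Q$. Extend it to $T=\power{T_0}{y_1,\dots,y_e}$ by sending the $y_i$ to generators of $\n$. The resulting map $T\to Q$ is surjective. The map $P\to T$ is flat with closed fiber $\power{F}{y_1,\dots,y_e}$, so it is formally smooth.
\end{proof}

The next result is the main step in the proof of Theorem~\ref{thmA}.

\begin{prop}\label{prop:core}
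Let $(P,\m,k)$ be an excellent regular local ring such that $k$ has finite $p$-degree, and let $R=P/I$ for a proper ideal $I$. Let $P\to Q$ be a local homomorphism with $Q$ complete. Let $\f=f_1,\dots,f_c$ be a $Q$-regular sequence such that $IQ\subseteq(\f)$ and such that $R_1=Q/(\f)$ is flat over $R$.

Then $P\to Q$ factors through local homomorphisms $P\to Q'\to Q$, with $Q'$ essentially of finite type over $P$, and $\f$ lifts to a $Q'$-regular sequence $\f'$ such that $IQ'\subseteq(\f')$ and $R'=Q'/(\f')$ is flat over $R$.
\end{prop}

\begin{proof}
Let $P\to T\to Q$ be a factorization as in Lemma~\ref{lem:smoothfac}. The ring $T$ is regular, so $Q$ has a finite resolution $G$ by finitely generated free $T$-modules, with $G_0=T$. Fix bases of the $G_i$, and lift $\f$ to a sequence in $T$, also denoted $\f$. Let $a_1,\dots,a_m$ generate $I$. Since $IQ\subseteq(\f)$, there are $u_{ij}\in T$ and $v_j\in G_1$ such that
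\begin{equation}\label{eq:contain}
a_j=\textstyle\sum_iu_{ij}f_i+\partial^G_1(v_j)\qquad\text{for }j=1,\dots,m.
\end{equation}

Write $T=\varinjlim T_\lambda$ as in Fact~\ref{fact:AP}. The matrices of the $\partial^G_i$, together with $\f$, the $u_{ij}$, and the $v_j$, involve finitely many elements of $T$. The relations $\partial^G_i\partial^G_{i+1}=0$ and~\eqref{eq:contain} are finitely many polynomial equations over $P$ in these elements. So for some $\lambda$, the elements lift to $T'=T_\lambda$ in such a way that the equations still hold.

We obtain a complex $G'$ of finitely generated free $T'$-modules with $G'_0=T'$ and $T\otimes_{T'}G'=G$, and a sequence $\f'$ in the maximal ideal of $T'$ that lifts $\f$. Set $Q'=\HH_0(G')$ and $R'=Q'/(\f')$. Then $Q'$ is a quotient ring of $T'$, and $T'\to T$ induces a local homomorphism $Q'\to Q$. The equations~\eqref{eq:contain} over $T'$ show that $IQ'\subseteq(\f')$. The rings
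$$T',\qquad T,\qquad F'=T'/\m T',\qquad F=T/\m T$$
are all regular, so Lemma~\ref{lem:rigid} applies to $T'\to T$ and to $F'\to F$.

We first show that $\f'$ is $Q'$-regular. Let $K$ be the Koszul complex on $\f'$ over $T'$. The complex $T\otimes_{T'}G'=G$ resolves $Q$. Because $\f$ is $Q$-regular, the complex $T\otimes_{T'}(K\otimes_{T'}G')$ resolves $R_1$. Lemma~\ref{lem:rigid} now shows that $G'$ resolves $Q'$ and that $K\otimes_{T'}G'$ resolves $R'$. Hence $K\otimes_{T'}Q'\simeq K\otimes_{T'}G'$ has no homology in positive degrees, so $\f'$ is $Q'$-regular. We have also shown that
\begin{equation}\label{eq:torind}
T\otimes_{T'}R'\cong R_1\qquad\text{and}\qquad\Tor^{T'}_i(T,R')=0\quad\text{for }i>0.
\end{equation}

It remains to show that $R'$ is flat over $R$. Let $L$ be a resolution of $R'$ by finitely generated free $T'/IT'$-modules. As $T'$ and $T$ are flat over $P$, we have
$$\Tor_i^{T'}(T,T'/IT')\cong\Tor_i^P(T,R)=0\quad\text{for }i>0.$$
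Thus $L$ computes $\Tor^{T'}(T,R')$, and~\eqref{eq:torind} implies that $T\otimes_{T'}L$ is a resolution of $R_1$ by free $T/IT$-modules. Both $T'/IT'$ and $T/IT$ are flat over $R$, so $L$ and $T\otimes_{T'}L$ are flat resolutions of $R'$ and $R_1$ over $R$.

Now $k\otimes_RL$ is a complex of finitely generated free $F'$-modules, and
$$\HH_1(F\otimes_{F'}(k\otimes_RL))\cong\HH_1(k\otimes_R(T\otimes_{T'}L))\cong\Tor_1^R(k,R_1)=0.$$
By Lemma~\ref{lem:rigid} we have $\Tor_1^R(k,R')\cong\HH_1(k\otimes_RL)=0$. The local flatness criterion~\cite[Theorem 22.3]{mat} shows that $R'$ is flat over $R$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmA}]\label{proofA}
Fix a presentation $P\to R$ with kernel $I$. After localizing, we may assume that $P$ is local. We construct~\eqref{eqA} with the following additional property, which is used in Section~\ref{sec:open}: the ring $Q'$ is essentially of finite type over $P$, and $Q'\to R'$ is a homomorphism of $P$-algebras.

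Let $p\geq0$ be the characteristic of the residue field of $R$. The local homomorphism $\bbz_{(p)}\to P$ is flat, and its closed fiber is a regular algebra over a prime field. So it is formally smooth by Fact~\ref{fact:fs}\eqref{fs1}--\eqref{fs2}. Since $Q$ is a complete local $\bbz_{(p)}$-algebra, Fact~\ref{fact:fs}\eqref{fs4} lifts the composition $P\to R\to R_1$ to a local homomorphism $P\to Q$. Let $\f$ be a regular sequence generating the kernel of $Q\to R_1$. Then $IQ\subseteq(\f)$.

We claim that there are $Q'$ and $\f'$ as in the conclusion of Proposition~\ref{prop:core}.

Case 1: $R$ satisfies condition~\eqref{adm1} of Definition~\ref{defn:adm}. Here Proposition~\ref{prop:core} applies as it stands.

Case 2: $R$ satisfies condition~\eqref{adm2} of Definition~\ref{defn:adm}. Then $P$ is a localization of a polynomial ring $C[\x]$, and $p\in I$. The ideal $I/pP$ is generated by finitely many polynomials, whose coefficients lie in a finitely generated subfield $K_0$ of $K$. Let $C_0$ be a Cohen ring of $K_0$. By Fact~\ref{fact:fs}, the inclusion $K_0\to K$ lifts to a local homomorphism $C_0\to C$. This map is flat, since $p$ is a non-zerodivisor on $C$.

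Let $P_0$ be the localization of $C_0[\x]$ at the contraction of the maximal ideal of $P$. Then $P_0\to P$ is flat and local, and $I=I_0P$ for an ideal $I_0$ of $P_0$. In particular, the maps $P_0/I_0\to R\to R_1$ are flat. The ring $P_0$ is excellent and regular. Its residue field is finitely generated over $\bbf_p$, so it has finite $p$-degree. Proposition~\ref{prop:core}, applied to $P_0\to Q$ and $I_0$, gives a factorization $P_0\to Q_0'\to Q$ and a $Q_0'$-regular sequence $\f'$.

Let $Q'$ be the localization of $P\otimes_{P_0}Q_0'$ at the contraction of the maximal ideal of $Q$. It is essentially of finite type over $P$. The map $Q_0'\to Q'$ is flat and local, so $\f'$ is $Q'$-regular. We have $IQ'=I_0Q'\subseteq(\f')$, and $Q'/(\f')$ is a localization of $R\otimes_{P_0/I_0}Q_0'/(\f')$, so it is flat over $R$. This proves the claim.

Set $R'=Q'/(\f')$. We obtain the diagram~\eqref{eqA}, and its right-hand square is a pushout because $\f'$ maps to $\f$. This is property~(a). Property~(b) is Lemma~\ref{lem:pull} applied to $Y=R'\otimes_RX$.
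\qed
\end{para}

\begin{disc}
In the proof of Proposition~\ref{prop:core}, the chosen lifts can be pushed to any later index $\lambda$, and the rings $R'$ so obtained have colimit $R_1$. Thus the case $c=0$ is a statement about flat maps alone. If a local ring $R$ satisfies condition~\eqref{adm1} of Definition~\ref{defn:adm}, then every flat local homomorphism from $R$ to a complete local ring is a filtered colimit of flat local homomorphisms that are essentially of finite type.
\end{disc}

\section{The Locus of Finite CI-dimension}\label{sec:open}

In this section we prove Theorem~\ref{thmB}. Until the end of~\ref{proofB}, we fix an admissible ring $R$, a presentation $P\to R$ with kernel $I$, and a homologically finite $R$-complex $X$.

\begin{defn}\label{defn:chart}
A \emph{chart} is a pair $(B,\f)$, consisting of a $P$-algebra $B$ of finite type and a sequence $\f=f_1,\dots,f_c$ in $B$, such that
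\begin{enumerate}[(1)]
\item each $f_i$ is a non-zerodivisor on $B/(f_1,\dots,f_{i-1})$,
\item $IB\subseteq(\f)$, and the ring $\overline B=B/(\f)$ is flat over $R$, and
\item the complex $\overline B\otimes_RX$ is perfect over $B$.
\end{enumerate}
The \emph{image} of the chart is the image of the map $\spec(\overline B)\to\spec(R)$.
\end{defn}

\begin{lem}\label{lem:spread}
Let $B$ be a $P$-algebra of finite type, let $\fq\in\spec(B)$, and let $\f$ be a sequence in $\fq$. If conditions \textup{(1)--(3)} of Definition~\ref{defn:chart} hold with $B_\fq$ in place of $B$, then $(B_b,\f)$ is a chart for some $b\in B\smallsetminus\fq$.
\end{lem}

\begin{proof}
Condition~(1) and the containment in~(2) assert the vanishing of finitely many finitely generated $B$-modules, so they hold after inverting an element outside $\fq$. Once this is done, $\overline B$ is an $R$-algebra of finite type, and its flat locus over $R$ is open by~\cite[Theorem 24.3]{mat}. So we may assume that (1) and (2) hold.

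Resolve $\overline B\otimes_RX$ by a bounded below complex $G$ of finitely generated free $B$-modules. For sufficiently large $n$, we have $\HH_i(G)=0$ for $i\geq n$, and $\coker(\partial^G_{n+1})$ is free at $\fq$. This finitely generated module is then free on a neighborhood of $\fq$. On that neighborhood, condition~(3) holds.
\end{proof}

The slicing in the next proof is the one used to construct flat quasi-sections in~\cite[IV, (17.16.2)]{ega}. The point here is that it can be performed on the deformation as well.

\begin{prop}\label{prop:chart}
Let $\fp\in\spec(R)$ be such that $\cidim_{R_\fp}(X_\fp)<\infty$. Then $\fp$ lies in the image of a chart $(B,\f)$ such that $\overline B$ is quasi-finite over $R$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:ci}\eqref{ci3} and Theorem~\ref{thmA}, in the form established in~\ref{proofA}, there is a quasi-deformation $R_\fp\to R'\from Q'$ of $P$-algebras such that $Q'$ is essentially of finite type over $P$ and $\pd_{Q'}(R'\otimes_RX)<\infty$. Write $Q'$ as the localization at a prime of a $P$-algebra of finite type to which the regular sequence defining $R'$ lifts. Lemma~\ref{lem:spread} gives a chart $(B,\f)$ whose image contains $\fp$.

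The fiber $\kappa(\fp)\otimes_R\overline B$ is a non-zero algebra of finite type over the residue field $\kappa(\fp)$. Its Cohen-Macaulay locus is open and contains the minimal primes, so it contains a maximal ideal. Let $\fq$ be the corresponding prime of $B$. The extension $\kappa(\fp)\to\kappa(\fq)$ is finite. Choose a sequence $\y$ in $\fq$ whose image is a system of parameters of the Cohen-Macaulay ring $\overline B_\fq/\fp\overline B_\fq$.

By Fact~\ref{fact:flat}\eqref{flat2}, the sequence $\y$ is regular on $\overline B_\fq$, and $\overline B_\fq/(\y)$ is flat over $R$. Regular sequences in a local ring can be permuted, so $\f$ is regular on $B_\fq/(\y)$. Lemma~\ref{lem:pull}, applied to $B_\fq\to B_\fq/(\y)$, shows that $\overline B_\fq/(\y)\otimes_RX$ is perfect over $B_\fq/(\y)$. Hence Lemma~\ref{lem:spread} applies to $B/(\y)$ at the prime $\fq/(\y)$.

Finally, $\overline B/(\y)$ is quasi-finite over $R$ at this prime, since the local ring of the fiber there is artinian and its residue field is finite over $\kappa(\fp)$. The quasi-finite locus is open by~\cite[IV, (13.1.4)]{ega}. Inverting one more element outside $\fq$ produces the desired chart.
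\end{proof}

\begin{para}[Proof of Theorem~\ref{thmB}]\label{proofB}
\eqref{thmB1} The image of a chart $(B,\f)$ is open, because $R\to\overline B$ is flat and of finite type; see~\cite[IV, (2.4.6)]{ega}. It is contained in $U$: if a prime $\fq\supseteq(\f)$ of $B$ lies over $\fp$, then $R_\fp\to\overline B_\fq\from B_\fq$ is a quasi-deformation and $\pd_{B_\fq}(\overline B_\fq\otimes_RX)<\infty$. By Proposition~\ref{prop:chart}, these images cover $U$.

\eqref{thmB2} The space $\spec(R)$ is noetherian, so $U$ is covered by the images of finitely many charts $(B_j,\f_j)$ such that each $\overline{B_j}$ is quasi-finite over $R$. If $(B,\f)$ is a chart and $w$ is an indeterminate, then $B[w]$ with the sequence $\f,w$ is a chart having the same quotient $\overline B$, since $B$ is perfect over $B[w]$. So we may assume that the sequences $\f_j$ have a common length. They then assemble into a regular sequence in $Q=\prod_jB_j$, and the quotient $R'=\prod_j\overline{B_j}$ has the required properties.

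\eqref{thmB3} Take $R\to R'\from Q$ as in part~\eqref{thmB2}, and localize $R'$ and $Q$ at a prime of $R'$ that lies over the maximal ideal of $R$. Since $R$ is henselian and $R'$ is quasi-finite over it, this localization of $R'$ is module-finite over $R$ by~\cite[IV, (18.5.11)]{ega}. It is also flat, and hence free.
\qed
\end{para}

We close the section with an application to families. It covers reduction to positive characteristic.

\begin{cor}\label{cor:modp}
Let $A$ be a domain of finite type over $\bbz$ or over a field, with field of fractions $K$. Let $R$ be an $A$-algebra of finite type, and let $M$ be a finitely generated $R$-module. Assume that $K\otimes_AM$ has finite CI-dimension at every prime of $K\otimes_AR$. Then there is a non-zero $a\in A$ such that, for each $\fa\in\spec(A_a)$, the module $\kappa(\fa)\otimes_AM$ has finite CI-dimension at every prime of $\kappa(\fa)\otimes_AR$.
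\end{cor}

\begin{proof}
By Theorem~\ref{thmB}\eqref{thmB1}, the locus where $M$ has infinite CI-dimension is closed in $\spec(R)$. Its image in $\spec(A)$ is constructible and misses the generic point. After inverting a non-zero element of $A$, we may assume that this locus is empty, that $A$ is regular, and that $R$ and $M$ are flat over $A$; see~\cite[Theorem 24.1]{mat}.

Let $\fp\in\spec(R)$ lie over $\fa$, and let $\x$ be a regular system of parameters of $A_\fa$. By flatness, $\x$ is $R_\fp$-regular and $R_\fp/(\x)\lotimes_{R_\fp}M_\fp\simeq M_\fp/\x M_\fp$. Choose a quasi-deformation $R_\fp\to R'\from Q$ with $\pd_Q(R'\otimes_RM)<\infty$, and lift the image of $\x$ to $Q$. Since $\x$ is $R'$-regular, the diagram $R_\fp/(\x)\to R'/(\x)\from Q/(\x)$ is a quasi-deformation. Lemma~\ref{lem:pull}, applied to $Q\to Q/(\x)$, shows that $M_\fp/\x M_\fp$ has finite CI-dimension over $R_\fp/(\x)$.
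\end{proof}

\section{CI-dimension over Local Homomorphisms}\label{sec:hom}

One might try to prove Theorem~\ref{thmC}\eqref{thmC1} by mapping two Cohen factorizations flatly into a third ring. Our first example shows that this is impossible in general, even over a field. It is a variant of the inseparable phenomenon in~\cite[(1.8)]{afh}.

\begin{ex}\label{ex:amalgam}
Let $k=\bbf_p(\lambda)$, and let $l$ be its perfect closure. The inclusion $k\to l$ has the Cohen factorizations $k\to l\to l$ and $k\to\power lx\to l$, where in the second one $\lambda\mapsto\lambda+x$.

Suppose that $l$ and $\power lx$ admit local $k$-algebra homomorphisms to a local ring $(T,\n)$. For $q=p^e$, let $u_q$ and $v_q$ be the images of $\lambda^{1/q}$ under these two maps, respectively. Then $(u_q-v_q)^q$ is the image of $x$. So this image lies in $\n^q$ for every $q$, and it is therefore zero. In particular, $\power lx\to T$ is not flat.
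\end{ex}

We instead give a criterion for finiteness that mentions no factorization. Part~\eqref{lift1} of the next lemma is a familiar use of Cohen factorizations; compare~\cite{majadas} and~\cite[Lemma 4.6]{nsw}.

\begin{lem}\label{lem:lift}
Let $Q'$ be a local ring, let $\f'$ be a $Q'$-regular sequence, and set $R'=Q'/(\f')$. Let $R'\to A$ be a flat local homomorphism whose closed fiber is a complete intersection, and let $Y$ be a homologically finite $A$-complex.
\begin{enumerate}[\rm(a)]
\item\label{lift1} If $\fd_{Q'}(Y)<\infty$, then $\cidim_A(Y)<\infty$.
\item\label{lift2} Assume that there is a commutative diagram of local homomorphisms
$$\xymatrix{Q'\ar[r]\ar[d]&R'\ar[r]&A\ar[d]\\ Q\ar[rr]&&R_1}$$
such that $Q$ is complete, the image $\f$ of $\f'$ is $Q$-regular, and $R_1=Q/(\f)$. If $\pd_Q(R_1\lotimes_AY)<\infty$, then $\fd_{Q'}(Y)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
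We start with a claim. Let $R'\to A^+$ be a flat local homomorphism whose closed fiber is a complete intersection, and let $Q'\to Q''\to A^+$ be a Cohen factorization. Then the kernel of $Q''\to A^+$ is generated by a $Q''$-regular sequence of the form $\f',\g$.

Indeed, $\f'$ is $Q''$-regular by flatness, and $Q''/(\f')$ is flat over $R'$ with regular closed fiber $F$. Let $J$ be the kernel of $Q''/(\f')\to A^+$, and let $k'$ be the residue field of $R'$. As $A^+$ is flat over $R'$, the module $k'\otimes_{R'}J$ is the kernel of $F\to k'\otimes_{R'}A^+$. So it is generated by an $F$-regular sequence~\cite[Theorem 21.2]{mat}. A lift $\g$ of this sequence to $J$ generates $J$ by Nakayama's lemma, and it is regular on $Q''/(\f')$ by Fact~\ref{fact:flat}\eqref{flat2}. This proves the claim.

\eqref{lift1} Choose a Cohen factorization $Q'\to Q''\to\comp A$. By the claim, $A\to\comp A\from Q''$ is a quasi-deformation. By Fact~\ref{fact:fd}, we have $\pd_{Q''}(\comp A\otimes_AY)<\infty$.

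\eqref{lift2} Choose a Cohen factorization $A\to A^+\to R_1$, and set $Y^+=A^+\otimes_AY$. The map $R'\to A^+$ is flat, and its closed fiber is a complete intersection by Fact~\ref{fact:flat}\eqref{flat1}.

The maps $A^+\to R_1\from Q$ are surjections of complete local rings. Hence the pull-back $A^+\times_{R_1}Q$ is a complete noetherian local ring~\cite[IV, (19.3.2.1)]{ega}, and it maps onto both $A^+$ and $Q$. The given diagram induces a local homomorphism from $Q'$ to this pull-back. Let $Q''$ be the middle term of a Cohen factorization of that homomorphism. We get a commutative square of surjective $Q'$-algebra homomorphisms
$$\xymatrix{Q''\ar[r]\ar[d]&A^+\ar[d]\\ Q\ar[r]&R_1.}$$

By the claim, the top map has kernel generated by a regular sequence $\f',\g$. The image in $Q$ of each $g_j$ lies in $(\f)$. Since $Q''\to Q$ is surjective, we can subtract from $g_j$ a $Q''$-linear combination of $\f'$ to arrange that $g_j$ maps to $0$ in $Q$. The sequence $\f',\g$ remains regular and generates the same ideal.

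Set $Q^+=Q''/(\g)$. Then $\g$ is $Q''$-regular, $\f'$ is $Q^+$-regular, and $Q^+/(\f')=A^+$. Lemma~\ref{lem:pull}, applied to the induced map $Q^+\to Q$, gives the first equality in the next display:
$$\pd_{Q^+}(Y^+)=\pd_Q(R_1\lotimes_{A^+}Y^+)=\pd_Q(R_1\lotimes_AY)<\infty.$$
As $\pd_{Q''}(Q^+)$ is finite, so is $\pd_{Q''}(Y^+)$. Fact~\ref{fact:fd} now yields $\fd_{Q'}(Y)=\fd_{Q'}(Y^+)<\infty$.
\end{proof}

\begin{defn}\label{defn:witness}
Let $\vf\colon R\to S$ be a local homomorphism, and let $X$ be a homologically finite $S$-complex. A \emph{witness} for $(\vf,X)$ consists of a quasi-deformation $R\to R'\from Q'$ essentially of finite type and a prime ideal $\fr$ of $R'\otimes_RS$ lying over the maximal ideals of $R'$ and $S$, such that
$$\fd_{Q'}((R'\otimes_RX)_\fr)<\infty.$$
Note that $R'\otimes_RS$ is noetherian, being essentially of finite type over $S$.
\end{defn}

\begin{lem}\label{lem:beta}
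In the setting of Definition~\ref{defn:witness}, let $\beta\colon S\to\wti S$ be a flat local homomorphism. Then $(\vf,X)$ has a witness if and only if $(\beta\vf,\wti S\otimes_SX)$ has one.
\end{lem}

\begin{proof}
Fix a quasi-deformation $R\to R'\from Q'$ essentially of finite type. Let $k$, $k'$, $l$, and $\wti l$ be the residue fields of $R$, $R'$, $S$, and $\wti S$. The primes allowed in Definition~\ref{defn:witness} correspond to the primes of $k'\otimes_kl$ for $\vf$, and to those of $k'\otimes_k\wti l$ for $\beta\vf$. The second ring is faithfully flat over the first, so contraction $\wti\fr\mapsto\fr$ maps the second set of primes onto the first. For each such pair, the map $(R'\otimes_RS)_\fr\to(R'\otimes_R\wti S)_{\wti\fr}$ is flat and local. So the two flat dimensions over $Q'$ agree by Fact~\ref{fact:fd}\eqref{fd1}.
\end{proof}

\begin{prop}\label{prop:intrinsic}
Let $\vf\colon R\to S$ be a local homomorphism with $R$ admissible, and let $X$ be a homologically finite $S$-complex. Assume that the semicompletion of $\vf$ is a composition of local homomorphisms $R\to B\to\comp S$, where $R\to B$ is flat with complete intersection closed fiber and $B\to\comp S$ is surjective. Then the following conditions are equivalent:
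\begin{enumerate}[\rm(i)]
\item $\cidim_B(\comp S\otimes_SX)<\infty$;
\item $(\vf,X)$ has a witness.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:beta}, we may assume that $S$ is complete. Write $\m$ for the maximal ideal of $R$, and $k$ and $l$ for the residue fields of $R$ and $S$.

Consider a quasi-deformation $R\to R'\from Q'$ essentially of finite type, and let $k'$ be the residue field of $R'$. Let $\fr$ be a prime of $R'\otimes_RS$ lying over both maximal ideals. Let $A$ be the localization of the noetherian ring $R'\otimes_RB$ at the preimage of $\fr$, and set $Y=A\otimes_BX$. The maps $B\to A$ and $R'\to A$ are flat and local, and
\begin{equation}\label{eq:Y}
Y\cong(R'\otimes_RX)_\fr.
\end{equation}

The closed fiber of $R'\to A$ is a complete intersection. To see this, note that it is a flat local extension of $B/\m B$ whose own closed fiber is a localization of $k'\otimes_kl$. The extension $k\to k'$ is finitely generated. Writing it as a purely transcendental extension followed by simple algebraic ones shows that $k'\otimes_kl$ is the quotient of a localized polynomial ring over $l$ by a regular sequence. Now apply Fact~\ref{fact:flat}\eqref{flat1}. Thus $Q'\to R'\to A$ and $Y$ satisfy the standing hypotheses of Lemma~\ref{lem:lift}.

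(ii)$\implies$(i). Perform this construction with a witness. Then~\eqref{eq:Y} and Lemma~\ref{lem:lift}\eqref{lift1} show that $\cidim_A(A\otimes_BX)$ is finite. Hence so is $\cidim_B(X)$, by Fact~\ref{fact:ci}\eqref{ci2}.

(i)$\implies$(ii). Choose a quasi-deformation $B\to R_1\from Q$ such that $Q$ is complete and $\pd_Q(R_1\otimes_BX)<\infty$. Then $R\to R_1\from Q$ is a quasi-deformation of $R$. Apply Theorem~\ref{thmA} to it, obtaining a diagram~\eqref{eqA}. By the construction in~\ref{proofA}, the kernel of $Q'\to R'$ is generated by a regular sequence $\f'$ whose image is a $Q$-regular sequence generating the kernel of $Q\to R_1$.

The maps $R'\to R_1$ and $B\to R_1$ induce a homomorphism $R'\otimes_RB\to R_1$. The contraction of the maximal ideal of $R_1$ lies over the maximal ideals of $R'$ and $B$, so it is the preimage of a prime $\fr$ of $R'\otimes_RS$ as above. For this choice of $\fr$, we get a local homomorphism $A\to R_1$ that makes the diagram of Lemma~\ref{lem:lift}\eqref{lift2} commute. The complex $R_1\lotimes_AY\simeq R_1\otimes_BX$ has finite projective dimension over $Q$. That lemma gives $\fd_{Q'}(Y)<\infty$, and by~\eqref{eq:Y} we have found a witness.
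\end{proof}

\begin{para}[Proof of Theorem~\ref{thmC}]\label{proofC}
In parts~\eqref{thmC1} and~\eqref{thmC2}, we may assume that $R$ is admissible. If it is not, replace all the rings by their completions and use Remark~\ref{disc:adm}. This preserves the hypotheses on $\alpha$ and $\beta$. It does not change the Cohen factorizations under consideration, because a flat local homomorphism from $R$ to a complete local ring extends uniquely to one from $\comp R$, with the same closed fiber.

\eqref{thmC1} Condition~(ii) of Proposition~\ref{prop:intrinsic} does not involve a factorization. So the quantity $\cidim_{R'}(\comp S\otimes_SX)$ is finite for all Cohen factorizations or for none. In the first case, Fact~\ref{fact:ci}\eqref{ci1} and the equality $\depth(R')=\depth(R)+\edim(\dot\vf)$ give
$$\cidim_{R'}(\comp S\otimes_SX)-\edim(\dot\vf)=\depth(R)-\depth_S(X),$$
which is independent of the factorization.

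\eqref{thmC2} Let $B$ be the middle term of any Cohen factorization of the semicompletion of $\wti\vf$. The composition $R\to\wti R\to B$ is flat, and its closed fiber is a complete intersection by Fact~\ref{fact:flat}\eqref{flat1}. So Proposition~\ref{prop:intrinsic} applies to the map $\wti\vf\alpha=\beta\vf$ and the ring $B$. It shows that $\cidim_{\wti\vf}(\wti S\otimes_SX)$ is finite if and only if $(\beta\vf,\wti S\otimes_SX)$ has a witness. By Lemma~\ref{lem:beta}, this holds if and only if $(\vf,X)$ has a witness. By Proposition~\ref{prop:intrinsic} again, that is equivalent to the finiteness of $\cidim_\vf(X)$.

\eqref{thmC3} By Proposition~\ref{prop:intrinsic}, the pair $(\vf,X)$ has a witness $R\to R'\from Q'$ with prime $\fr$. The map $S\to(R'\otimes_RS)_\fr$ is faithfully flat, so some prime $\fr'\subseteq\fr$ lies over $\fq$. Let $\fp$, $\fp'$, and $\fp''$ be the contractions of $\fr'$ to $R$, $R'$, and $Q'$. Then $R_\fp\to R'_{\fp'}\from Q'_{\fp''}$ is a quasi-deformation essentially of finite type. The complex $(R'\otimes_RX)_{\fr'}$ is a localization of $(R'\otimes_RX)_\fr$, so it has finite flat dimension over $Q'_{\fp''}$. Thus $(\vf_\fq,X_\fq)$ has a witness. Since $R_\fp$ is admissible, Proposition~\ref{prop:intrinsic} completes the proof.
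\qed
\end{para}

\begin{cor}\label{cor:ascent}
Let $R$ be a local ring that is admissible or whose residue field has finite $p$-degree. Let $\alpha\colon R\to\wti R$ be a flat local homomorphism whose closed fiber is a complete intersection. Then each homologically finite $R$-complex $X$ satisfies
$$\cidim_{\wti R}(\wti R\otimes_RX)=\cidim_R(X).$$
\end{cor}

\begin{proof}
By Fact~\ref{fact:ci}\eqref{ci3} and Remark~\ref{disc:adm}, we may assume that $R$ is admissible. Apply Proposition~\ref{prop:intrinsic} to $(\operatorname{id}_R,X)$ and to $(\alpha,\wti R\otimes_RX)$, in each case taking $B$ to be the completion of the target. With Lemma~\ref{lem:beta} and Fact~\ref{fact:ci}\eqref{ci3}, this shows that the two sides are simultaneously finite. When finite, they agree by Fact~\ref{fact:ci}\eqref{ci1}, since flat base change raises the depth of the ring and the depth of the complex by the same amount.
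\end{proof}

\begin{disc}
The first of~\cite[Questions 2.15]{sw:foxby} is also posed for complete intersection injective dimension. Over a complete local ring, a homologically finite complex has finite complete intersection injective dimension if and only if its Grothendieck dual has finite CI-dimension; see~\cite[Theorem 5.1 and Corollary 5.2]{dfg}. Given a Cohen factorization $R\to R'\to\comp S$, the dual of $\comp S\otimes_SX$ over $R'$ agrees, up to shift, with its dual over $\comp S$. So, under the hypotheses of Theorem~\ref{thmC}, finiteness of the injective version is also independent of the factorization.
\end{disc}

Any two Cohen factorizations of a map are quotients of a third one by regular sequences~\cite[(1.2)]{afh}. Thus Theorem~\ref{thmC}\eqref{thmC1} would be immediate if finite CI-dimension always passed from $R/(s)$ to $R$ for a non-zerodivisor $s\in\m\smallsetminus\m^2$. The next example shows that it does not. It uses a non-periodic resolution in the spirit of Gasharov and Peeva~\cite{gp}. Exact zerodivisors with quotients of infinite CI-dimension were first exhibited in~\cite{ahs}.

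\begin{ex}\label{ex:comp}
Let $k$ be a field, and let $R$ be the localization at $(s,t,x,y,z)$ of
$$k[s,t,x,y,z]/(t^2,\ x^2-stx,\ xy-stz,\ xz,\ y^2,\ yz,\ z^2).$$
The displayed ring is free over $k[s,t]/(t^2)$ with basis $1,x,y,z$. Indeed, the relations define a commutative product on this free module, and the product is associative because every triple product of $x,y,z$ is a multiple of $t^2$. In particular, $s$ is a non-zerodivisor on $R$ and on $N=R/(t)$.

Set $S=R/(s)$ and $T=R/(s,t)=k[x,y,z]/(x,y,z)^2$. Then $S=\power Tt/(t^2)$, so $\cidim_S(T)$ is finite. We claim that $\cidim_R(T)=\infty$.

Suppose that $R\to R'\from Q$ is a quasi-deformation with $\pd_Q(R'\otimes_RT)<\infty$. Tensor the exact sequence $0\to N\xra{s}N\to T\to0$ with $R'$. As $s$ acts through the maximal ideal of $Q$, the Betti numbers of $R'\otimes_RN$ over $Q$ are bounded by those of $R'\otimes_RT$. So $\pd_Q(R'\otimes_RN)<\infty$. Now localize at a prime of $R'$ over $\fp=(t,x,y,z)$. With $K=k(s)$ and $u=st$, we have
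$$A:=R_\fp=K[u,x,y,z]/(u^2,\ x^2-ux,\ xy-uz,\ xz,\ y^2,\ yz,\ z^2).$$
The localized quasi-deformation shows that $A/(u)$ has finite CI-dimension over $A$. The same quasi-deformation works for every module having a finite filtration with factors $A/(u)$.

For $\nu\in K$, consider the matrices
$$d(\nu)=\begin{pmatrix}u&x&0&\nu z\\0&u&x&0\\0&0&u&y\\0&0&0&u\end{pmatrix}
\qquad
e(\nu)=\begin{pmatrix}u&-x&x&-\nu z\\0&u&-x&z\\0&0&u&-y\\0&0&0&u\end{pmatrix}.$$
Multiplying them gives $d(\nu)e(\nu)=0=e(\nu)d(\nu-1)$. The annihilator of $u$ in $A$ is $(u)$, and the matrices are upper triangular with $u$ on the diagonal. So the complex
$$\cdots\xra{e(\nu-1)}A^4\xra{d(\nu-1)}A^4\xra{e(\nu)}A^4\xra{d(\nu)}A^4\to0$$
is filtered by four copies of the minimal free resolution of $A/(u)$. It is therefore the minimal free resolution of $M(\nu)=\coker d(\nu)$, and $M(\nu)$ has a filtration with factors $A/(u)$.

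A module with finite CI-dimension and bounded Betti numbers has a minimal free resolution that is eventually periodic of period two~\cite[(7.3)]{agp}. Hence $M(\nu)\cong M(\nu-1)$ for some $\nu$. Then $g\,d(\nu)=d(\nu-1)\,h$ for invertible matrices $g$ and $h$ over $A$. Let $g_0$ and $h_0$ be their constant terms, let $E_{ij}$ denote the matrix units, and compare linear terms.

The coefficients of $u$ give $g_0=h_0$. Those of $x$ and $y$ show that $g_0$ commutes with $E_{12}+E_{23}$ and with $E_{34}$, and hence with $(E_{12}+E_{23})^2E_{34}=E_{14}$. Those of $z$ give $\nu g_0E_{14}=(\nu-1)E_{14}g_0$. So $g_0E_{14}=0$, which contradicts the invertibility of $g_0$. This proves the claim.

The surjections $R\to S$ and $S\to T$ have finite CI-dimension. Their composition has the Cohen factorization $R\to\comp R\to T$. By the claim, Fact~\ref{fact:ci}\eqref{ci3}, and Theorem~\ref{thmC}\eqref{thmC1}, the composition has infinite CI-dimension.
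\end{ex}

\begin{disc}\label{disc:limits}
Theorem~\ref{thmC}\eqref{thmC1} leaves one case of Sather-Wagstaff's question untreated: the residue field of $R$ has infinite $p$-degree and $R$ is not essentially of finite type over a field. Our proof of Lemma~\ref{lem:smoothfac} is not available there. We also do not treat the analogous question for CM-dimension raised in~\cite{nsw}, since our method descends a finite free resolution, and a G-quasi-deformation need not supply one.
\end{disc}

\end{document}
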